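\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\sph}{\mathbb S^2}
\newcommand{\tor}{\mathbb T^2}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\codeg}{codeg}
\newcommand{\exh}{\ex_{\hom}}

\title{A Genus-Free Bound for the Tur\'an Number of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

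\begin{abstract}
We prove that there is an absolute constant $C$ such that every 3-uniform hypergraph with $n$ vertices and at least $Cn^{5/2}$ edges contains a triangulation of every surface of Euler genus at most $n^{0.49}$. Together with a uniform lower bound, this shows that the Tur\'an number of a surface is $\Theta(n^{5/2})$ with constants that do not depend on the surface. The earlier bounds of Kupavskii, Polyanskii, Tomon, and Zakharov and of Sankar have constants depending on the genus.
\end{abstract}

\section{Introduction}

A 3-uniform hypergraph can be regarded as a two-dimensional simplicial complex, and it is natural to ask how many edges force it to contain a given topological space. For a space $X$, the \emph{Tur\'an number} $\exh(n,X)$ is the largest number of edges in a 3-uniform hypergraph on $n$ vertices that contains no triangulation of $X$. In this paper $X$ is a \emph{surface}, meaning a closed connected 2-manifold, orientable or not. Its \emph{Euler genus} is $2-\chi(X)$.

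S\'os, Erd\H os, and Brown \cite{SEB} proved that $\exh(n,\sph)=\Theta(n^{5/2})$. Linial \cite{Li} outlined a lower bound of the same order for every surface and conjectured a matching upper bound for the torus. Kupavskii, Polyanskii, Tomon, and Zakharov \cite{KPTZ} proved this for all orientable surfaces, and Sankar \cite{Sa22} settled the non-orientable case. Thus $\exh(n,X)=\Theta_X(n^{5/2})$ for each fixed surface $X$. Subsequently, Sankar \cite{Sa24} simplified these proofs and improved the upper bound of Keevash, Long, Narayanan, and Scott \cite{KLNS} for general 2-complexes. Feng and Shangguan \cite{FS} recently characterized the 2-complexes satisfying $\exh(n,X)=\Omega_X(n^{5/2})$.

In all of these results the constants depend on $X$. For surfaces, the upper bound is obtained by taking connected sums one at a time, and each sum increases the constant. Our main result is that this dependence is unnecessary, even when the genus grows polynomially with $n$.

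\begin{theorem}\label{mainthm}
There is an absolute constant $c>0$, and for each $\eps\in(0,\frac12)$ there is a constant $C=C(\eps)$, such that for all sufficiently large $n$,
\[
cn^{5/2}\le\exh(n,X)\le Cn^{5/2}
\]
for every surface $X$ of Euler genus at most $n^{1/2-\eps}$.
\end{theorem}

In particular, $\limsup_{n}\exh(n,X)/n^{5/2}$ is bounded by one constant for all surfaces $X$. The upper bound is the case $k=\lfloor n^{1/2-\eps}\rfloor$ of the next theorem. It also guarantees that the triangulation is large, in analogy with the Erd\H os--Gallai theorem on long cycles \cite{EG}.

\begin{theorem}\label{genthm}
For each $\eps>0$ there is a constant $C$ such that the following holds for all positive integers $n$ and $k$. Let $\HH$ be a 3-uniform hypergraph with $n$ vertices and at least
\[
C\big(n^{5/2}+kn^{2+\eps}\big)
\]
edges. Then, for every surface $X$ of Euler genus at most $k$, $\HH$ contains a triangulation of $X$ with at least $k$ vertices.
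\end{theorem}

The following lower bounds complete the proof of Theorem~\ref{mainthm}. They also show that Theorem~\ref{genthm} is best possible for every $k\le n$, apart from the factor $n^\eps$ in the second term.

\begin{proposition}\label{lower}
There is a constant $c>0$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}[label=(\roman*)]
\item If $X$ has Euler genus $g\le n^2/9$, then $\exh(n,X)\ge cn^2\sqrt{n+g}$.
\item If $4\le k\le n$, then some 3-uniform hypergraph with $n$ vertices and at least $ckn^2$ edges contains no triangulated surface with $k$ or more vertices.
\end{enumerate}
\end{proposition}

By (i), the upper bound in Theorem~\ref{mainthm} fails once $g/n\to\infty$. We expect it to hold for all $g\le n$, but we have not been able to prove this for $g$ between $n^{1/2-o(1)}$ and $n$.

Section~\ref{s:top} reduces Theorem~\ref{genthm} to finding a sequence of disjoint sets along a walk in $\HH$. Section~\ref{s:prob} proves three probabilistic lemmas, which Section~\ref{s:main} combines to find this sequence. We prove Proposition~\ref{lower} in Section~\ref{s:lower} and state some open problems in Section~\ref{s:end}.

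\paragraph*{Notation.} We call the edges of a 3-uniform hypergraph $\HH$ \emph{triangles}, and identify $\HH$ with its set of triangles. Two triangles are \emph{neighbors} if they share exactly two vertices. A \emph{pair of $\HH$} is a 2-element subset of a triangle, and its \emph{codegree} is the number of triangles containing it. We write $\delta(\HH)$ for the least codegree of a pair of $\HH$, and $\Delta(\HH)$ for the largest number of triangles containing one vertex. For distinct vertices $x,w$, the graph $\HH_{x,w}$ has as edges those $yz$ with $xyz,wyz\in\HH$. The hypergraph $\HH-S$ consists of the triangles disjoint from $S$. Logarithms are natural, and $\ell=\lfloor(\log n)^5\rfloor$.

\section{Finding a Surface in a Hypergraph}\label{s:top}

\subsection{Deconstructing a Surface}

Every surface is a connected sum of spheres, tori, and projective planes. We place one summand on each step of a walk through the triangles of $\HH$.

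\begin{definition}
Let $t,t'\in\HH$ be neighbors. A \emph{connector} for $(t,t')$ is a vertex set $W$, disjoint from $t\cup t'$, with the following property. For each $Y\in\{\sph,\RP,\tor\}$, $\HH$ contains a triangulation of $Y$ that has $t$ and $t'$ as faces and has all of its vertices in $t\cup t'\cup W$.
\end{definition}

\begin{lemma}\label{lem:chain}
Let $t_0,\dots,t_{4k+3}\in\HH$. Suppose that $t_{i-1},t_i$ are neighbors and that $W_i$ is a connector for $(t_{i-1},t_i)$, for each $i\geq1$. Suppose also that the sets $M_i=W_i\cup(t_i\setminus t_{i-1})$ are pairwise disjoint. Then every surface of Euler genus at most $k$ has a triangulation in $\HH$ with at least $k$ vertices.
\end{lemma}

\begin{proof}
At most three of the sets $M_i$ meet $t_0$, so some $k$ consecutive ones avoid $t_0$. Note that $t_j\subseteq t_0\cup M_1\cup\dots\cup M_j$ for every $j$. Hence, after discarding an initial segment of the walk, we may assume that $t_0,M_1,\dots,M_k$ are pairwise disjoint.

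Write the surface as $Y_1\#\cdots\#Y_k$ with each $Y_i\in\{\sph,\RP,\tor\}$. Let $T_i\subseteq\HH$ be a triangulation of $Y_i$ with vertices in $t_{i-1}\cup M_i$ and with $t_{i-1},t_i$ as faces. Put $X_1=T_1$ and $X_{i+1}=(X_i\cup T_{i+1})\setminus\{t_i\}$. Inductively, $X_i$ triangulates $Y_1\#\cdots\#Y_i$, has $t_i$ as a face, and has its vertices in $t_0\cup M_1\cup\dots\cup M_i$. Indeed, the complexes $X_i$ and $T_{i+1}$ meet exactly in the closed triangle $t_i$, so $X_{i+1}$ is their connected sum. Each step adds a vertex, so $X_k$ has at least $k$ vertices.
\end{proof}

The difficulty lies in making the sets $M_i$ disjoint. In \cite{KPTZ,Sa22}, the pieces of a surface are kept apart by placing them in different parts of a random vertex partition. Every additional part costs density. With only $Cn^{5/2}$ triangles, the graphs $\HH_{x,w}$ may have bounded average degree, and a step may have only boundedly many disjoint connectors. We instead choose the walk so that its connectors move away from the vertices already used.

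\subsection{Building a Connector}

A \emph{map} is a surface decomposed into triangular faces, each with three distinct vertices. A map may have parallel edges, and two faces may have the same vertex set. The vertices of our maps are always distinct vertices of $\HH$. We begin with a map on just four vertices, obtained from the standard encoding of surfaces by edge-colored cubic graphs \cite{Lins}.

\begin{lemma}\label{lem:template}
Let $t=xyz$ and $t'=x'yz$ be neighbors, and let $Y\in\{\sph,\RP,\tor\}$. There is a map on $Y$ in which every face has vertex set $t$ or $t'$, and which has faces $F,F'$ with vertex sets $t,t'$ such that
\begin{enumerate}[label=(\roman*)]
\item $F$ and $F'$ share an edge, and
\item at most seven edges lie on neither $F$ nor $F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Y=\sph,\RP,\tor$ respectively, let $\Gamma$ be a triple edge, $K_4$, or $K_{3,3}$. Properly color the edges of $\Gamma$ with the three colors $xy,yz,zx$ so that any two colors form a single spanning cycle. (For $K_{3,3}$, index both sides by $\mathbb Z_3$ and color $ij$ according to $j-i$.) Take one copy of $t$ for each vertex of $\Gamma$. For each edge of $\Gamma$, glue the two corresponding copies, by the identity, along the side named by its color.

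The colors $xy$ and $zx$ form one cycle, so all copies of $x$ become a single vertex whose link is a circle. The same holds for $y$ and $z$. We obtain a surface with three vertices, $f=|V(\Gamma)|$ faces, and $3f/2\le9$ edges. Its Euler characteristic $3-f/2$ is $2$, $1$, or $0$. In the last case it is orientable, since $K_{3,3}$ is bipartite and the two classes of faces can be oriented oppositely. So the surface is $Y$.

Fix a face $F$ and cut along its side $yz$. Fill the slit with the disk formed by two copies of $t'$ glued along $x'y$ and $x'z$. Let $F'$ be the copy next to $F$. There are now at most twelve edges, five of which lie on $F$ or $F'$.
\end{proof}

We remove the unwanted edges using the disk from \cite[Lemma 3.3]{Sa22}. Let $e$ be an edge of a map with ends $a,b$. Let $p,q$ be the third vertices of the two faces at $e$; possibly $p=q$. Take a vertex $w$ and two paths $L,L'$ from $a$ to $b$, each of length at least two. Assume that $w$ and the interior vertices of $L$ and $L'$ are all distinct and are not vertices of the map. The triangles
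\begin{equation}\label{eq:disk}
\{puv,\ wuv: uv\in E(L)\}\quad\text{and}\quad\{wuv,\ quv:uv\in E(L')\}
\end{equation}
form two disks, with sides $pa,aw,wb,bp$ and $wa,aq,qb,bw$. Gluing them along $aw$ and $wb$ gives a disk with sides $pa,aq,qb,bp$. To \emph{bypass} $e$ is to replace $e$ and its two faces by this disk.

\begin{lemma}\label{lem:bypass}
In the map of Lemma~\ref{lem:template}, bypass in turn every edge that lies on neither $F$ nor $F'$. The result is a simplicial triangulation of $Y$ with $t$ and $t'$ as faces.
\end{lemma}

\begin{proof}
A bypass does not change the surface, and $F,F'$ are never removed. Each edge created by a bypass has a new vertex as an end and is parallel to no other edge. The five surviving original edges have different pairs of ends. Hence the final map has no parallel edges. Two faces with the same vertex set would therefore share all three edges and make up the whole surface. This is impossible, as there are at least four vertices.
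\end{proof}

\section{Probabilistic Preliminaries}\label{s:prob}

This section proves three lemmas. Lemma~\ref{lem:connectors} provides random connectors that are unlikely to meet one another. Lemma~\ref{lem:expand} finds a subgraph on which a random walk quickly escapes from small sets. Lemma~\ref{lem:walk} turns bounds on the average probability of a conflict into a long walk with no conflicts.

\begin{definition}
A random set $W$ of vertices is \emph{$\eta$-light} if $\sum_v\Pr[v\in W]^2\le\eta^2$.
\end{definition}

For example, a uniformly random element of a set of size at least $\eta^{-2}$ is $\eta$-light. We use the following facts, each of which is immediate from the Cauchy--Schwarz or triangle inequality.
\begin{itemize}
\item An $\eta$-light set contains a given vertex with probability at most $\eta$. Two independent $\eta$-light sets meet with probability at most $\eta^2$.
\item The union of an $\eta$-light set and an $\eta'$-light set is $(\eta+\eta')$-light, whether or not they are independent.
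\item A mixture of $\eta$-light distributions is $\eta$-light. Conditioning an $\eta$-light set on an event of probability at least $\frac12$ gives a $2\eta$-light set.
\end{itemize}

\begin{lemma}\label{lem:connectors}
For each $\eta\in(0,10^{-4}]$ there is $C_0$ such that the following holds for all sufficiently large $n$. Let $\HH$ be a nonempty 3-uniform hypergraph on $n$ vertices with $\delta(\HH)\ge C_0\sqrt n$, and let $S$ be a set of vertices. Then there is $\JJ\subseteq\HH-S$ with $|\JJ|\ge|\HH-S|-91\eta|\HH|$ such that any two neighbors in $\JJ$ have a $300\eta$-light random connector, which is always disjoint from $S$ and always has fewer than $\ell$ vertices.
\end{lemma}

The proof uses the sublinear expanders of Koml\'os and Szemer\'edi \cite{KS}, in the following form (see also \cite[Section 2]{LM}). Here $N(U)$ is the set of vertices outside $U$ that have a neighbor in $U$.

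\begin{theorem}[\cite{KS}]\label{thm:KS}
There is $\eps_1\in(0,1)$ such that, for every $\kappa>0$, every graph of average degree at least $D$ has a subgraph $Z$ of minimum degree at least $D/4$ satisfying
\[
|N(U)|\ge\frac{\eps_1|U|}{\log^2(15|U|/\kappa)}\qquad\text{for all $U\subseteq V(Z)$ with }\kappa/2\le|U|\le|V(Z)|/2.
\]
\end{theorem}

Call a graph \emph{$\eta$-linked} if it has minimum degree at least $\eta^{-2}$, and any two of its vertices are joined by a random path that always has at most $(\log n)^4$ vertices and whose set of interior vertices is $\eta$-light.

\begin{lemma}\label{lem:linked}
For each $\eta>0$ there is $D$ such that, for all sufficiently large $n$, every graph with at most $n$ vertices and average degree at least $D$ has an $\eta$-linked subgraph.
\end{lemma}

\begin{proof}
Let $\kappa\ge\eta^{-2}$ be a large integer and put $D=8\kappa$. Take $Z$ from Theorem~\ref{thm:KS}, so that $Z$ has minimum degree at least $2\kappa$. Write $\lambda(s)=\eps_1^{-1}\log^2(15s/\kappa)$. Fix distinct $a,b\in V(Z)$ and nonnegative vertex weights $\rho$ with $\sum_v\rho(v)^2=1$. We first find a short path from $a$ to $b$ whose interior has weight at most $\eta$.

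Fewer than $\tau^{-2}$ vertices have weight greater than $\tau$. So there is a set $U_0$ of $\kappa$ neighbors of $a$, each of weight at most $\kappa^{-1/2}$. Given $U_j$ of size $s\le|V(Z)|/2$, put $\tau_j=\sqrt{2\lambda(s)/s}$. Form $U_{j+1}$ by adding to $U_j$ all vertices of $N(U_j)$ of weight at most $\tau_j$. Then
\[
|U_{j+1}|\ge s+\frac s{\lambda(s)}-\frac s{2\lambda(s)}=\Big(1+\frac1{2\lambda(s)}\Big)s.
\]
Stop when the set contains more than half of $V(Z)$. For each $i\ge0$, there are $O((i+1)^2)$ steps $j$ with $2^i\kappa\le|U_j|<2^{i+1}\kappa$, and each has $\tau_j=O((i+1)2^{-i/2}\kappa^{-1/2})$. The implied constants are absolute. Hence there are $O(\log^3n)$ steps, and $\sum_j\tau_j=O(\kappa^{-1/2})$.

Run the same process from $b$. The two final sets intersect. This gives a walk, and so a path, from $a$ to $b$ with $O(\log^3 n)$ vertices and interior weight $O(\kappa^{-1/2})$. For large $\kappa$ this weight is at most $\eta$.

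Now consider the indicator vectors of the interiors of all paths from $a$ to $b$ with at most $(\log n)^4$ vertices. Let $f$ be the point of least Euclidean norm in their convex hull. Then $\langle f,\one_W\rangle\ge\|f\|_2^2$ for every such interior $W$. If $f\ne0$, taking $\rho=f/\|f\|_2$ above shows that $\|f\|_2\le\eta$. A convex combination representing $f$ is the required random path.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:connectors}]
Take $D$ from Lemma~\ref{lem:linked}, and put $C_0=\sqrt{3D}/\eta$ and $d=\delta(\HH)$. Note that $\HH$ has at most $3|\HH|/d$ pairs. Call an edge of a graph \emph{admissible} if it lies in an $\eta$-linked subgraph. By Lemma~\ref{lem:linked}, a graph with $v\le n$ non-isolated vertices has at most $Dv/2$ inadmissible edges. The next claim adapts the semi-admissibility lemma of \cite[Lemma 3.3]{KPTZ}.

\begin{claim}\label{claim:clean}
Every $\JJ\subseteq\HH$ has a subgraph $\JJ'$ with $|\JJ\setminus\JJ'|\le13\eta|\HH|$ such that the following holds. Whenever $pab,qab\in\JJ'$, possibly with $p=q$, there are at least $\eta^{-2}$ vertices $w$ for which $ab$ is an admissible edge of both $\JJ_{p,w}$ and $\JJ_{q,w}$.
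\end{claim}

\begin{proof}
Let $r(y)$ be the number of pairs of $\HH$ containing $y$. If $y$ is not isolated in $\JJ_{p,w}$, then $py$ and $wy$ are pairs of $\HH$. So the number of choices of $(p,w,ab)$ with $ab$ an inadmissible edge of $\JJ_{p,w}$ is at most
\[
\frac D2\sum_yr(y)^2\le\frac{Dn}2\sum_yr(y)\le\frac{3Dn|\HH|}d\le\eta^2d|\HH|.
\]
Delete $pab$ from $\JJ$ if, for some choice of its vertex $p$, there are more than $\eta d$ such vertices $w$. This deletes at most $\eta|\HH|$ triangles. Also delete each triangle containing a pair whose codegree in $\JJ$ is less than $4\eta d$. This deletes at most $12\eta|\HH|$ more. If $pab$ and $qab$ both remain, then there are at least $4\eta d-2-2\eta d\ge\eta^{-2}$ suitable vertices $w$.
\end{proof}

Put $\JJ^0=\HH-S$, and obtain $\JJ^{i+1}$ from $\JJ^i$ by Claim~\ref{claim:clean}. We show that $\JJ=\JJ^7$ works. It has the stated size. Fix neighbors $t,t'\in\JJ^7$ and $Y\in\{\sph,\RP,\tor\}$. We randomly carry out the at most seven bypasses of Lemma~\ref{lem:bypass}, so that the $i$th uses only triangles of $\JJ^{7-i}$. The choices are made in two stages.

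In the first stage we choose five \emph{anchors} for each bypass in turn. Suppose the $i$th edge has ends $a,b$ and currently lies on the faces $pab,qab\in\JJ^{8-i}$. Choose $w$ uniformly from the vertices given by Claim~\ref{claim:clean}. Fix $\eta$-linked graphs $Z\subseteq\JJ^{7-i}_{p,w}$ and $Z'\subseteq\JJ^{7-i}_{q,w}$ containing $ab$. Choose uniformly random neighbors $a_1$ of $a$ and $b_1$ of $b$ in $Z$, and likewise $a_2$ and $b_2$ in $Z'$. The paths in \eqref{eq:disk} will be
\[
L=aa_1\cdots b_1b\subseteq Z\qquad\text{and}\qquad L'=aa_2\cdots b_2b\subseteq Z'.
\]
The new faces along the four sides of the disk are $paa_1$, $pbb_1$, $qaa_2$, and $qbb_2$. These are the only new faces that can contain an edge still to be bypassed. They lie in $\JJ^{7-i}$ and are determined by the anchors, so we can proceed to the next edge without choosing the rest of $L$ and $L'$. We stop and declare failure if an anchor lies in $t\cup t'$ or equals an earlier anchor.

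In the second stage we independently choose the missing middle parts, of which there are at most 14, as random paths with $\eta$-light interiors in the corresponding linked graphs. We declare failure if two of these interiors meet, or if one contains an anchor or a vertex of $t\cup t'$.

There are at most 35 anchors, and each is uniform on a set of size at least $\eta^{-2}$ given the earlier choices. Thus the probability of failure is at most
\[
35\cdot39\eta^2+\binom{14}2\eta^2+14\cdot39\eta<\frac12.
\]
If there is no failure, Lemma~\ref{lem:bypass} gives a triangulation of $Y$ in $\HH-S$ with $t$ and $t'$ as faces. The set of chosen vertices is $49\eta$-light, and so it is $98\eta$-light conditioned on success. The union of the three conditioned sets, one for each $Y$, is a $294\eta$-light connector. It has at most $3(35+14(\log n)^4)<\ell$ vertices.
\end{proof}

The \emph{triangle walk} on $\HH$ moves from a triangle $t$ by choosing a uniformly random pair in $t$, and then a uniformly random triangle containing that pair. Its transition matrix $P$ is symmetric, and for $\phi\colon\HH\to\mathbb R$,
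\begin{equation}\label{eq:form}
\langle\phi,P\phi\rangle=\frac13\sum_{\text{pairs }e}\frac1{\codeg(e)}\Big(\sum_{t\supset e}\phi(t)\Big)^2.
\end{equation}
Here and below, inner products and norms use counting measure. The eigenvalues of $P$ lie in $[0,1]$, so $\|P\phi\|_2^2\le\langle\phi,P\phi\rangle$.

The next lemma gives a uniform rate of expansion at the cost of only a constant factor in codegree. As in \cite{To}, we pass to a subgraph maximizing a density ratio. The truncation at the end of the proof is standard; see \cite{GMT}.

\begin{lemma}\label{lem:expand}
Let $\eps>0$ and let $n$ be sufficiently large. Every nonempty 3-uniform hypergraph $\HH_0$ on $n$ vertices has a nonempty subgraph $\HH$ with $\delta(\HH)\ge e^{-50/\eps}\delta(\HH_0)$ whose triangle walk satisfies
\[
\|P^i\phi\|_2^2\le\Big(\frac45\Big)^i\|\phi\|_2^2+\frac{10n^{\eps/4}}{\delta(\HH)\Delta(\HH)}\|\phi\|_1^2
\]
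for all $i\ge0$ and all $\phi\colon\HH\to[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\alpha=25/(\eps\log n)$, and choose a nonempty $\HH\subseteq\HH_0$ maximizing $\delta(\HH)/\Delta(\HH)^\alpha$. Write $d=\delta(\HH)$ and $\Delta=\Delta(\HH)$. Maximum degrees lie between $1$ and $n^2$, so $d\ge n^{-2\alpha}\delta(\HH_0)=e^{-50/\eps}\delta(\HH_0)$.

Put $N=d\Delta n^{-\eps/4}$. We claim that every nonempty $\HH'\subseteq\HH$ with $|\HH'|\le N$ has $\delta(\HH')<d/100$. Suppose not. The triangles at a vertex give distinct opposite pairs, so $\Delta(\HH')\delta(\HH')\le3|\HH'|$. Hence $\Delta(\HH')\le300\Delta n^{-\eps/4}\le\Delta n^{-\eps/5}$. It follows that
\[
\frac{\delta(\HH')}{\Delta(\HH')^\alpha}\ge\frac{e^5}{100}\cdot\frac d{\Delta^\alpha}>\frac d{\Delta^\alpha},
\]
which contradicts the choice of $\HH$.

Let $\psi$ be supported on at most $N$ triangles. Repeatedly find a pair lying in at least one, but fewer than $d/100$, of the remaining triangles of the support; assign these triangles to that pair and remove them. In the end every triangle of the support is assigned to one of its three pairs. Write $\sum_{t\supset e}\psi(t)=a_e+b_e$, where $a_e$ is the sum over the triangles assigned to $e$. By Cauchy--Schwarz,
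\[
\sum_e\frac{a_e^2}{\codeg(e)}\le\frac1{100}\|\psi\|_2^2\qquad\text{and}\qquad\sum_e\frac{b_e^2}{\codeg(e)}\le2\|\psi\|_2^2.
\]
By \eqref{eq:form} and the triangle inequality, $\langle\psi,P\psi\rangle\le\frac13(\frac1{10}+\sqrt2)^2\|\psi\|_2^2\le\frac45\|\psi\|_2^2$.

For a general $\phi\ge0$, put $\tau=\|\phi\|_1/N$ and $\psi=\max(\phi-\tau,0)$. Then $\psi$ is supported on at most $N$ triangles and $0\le\phi-\psi\le\tau$. Therefore
\[
\|P\phi\|_2^2\le\langle\phi,P\phi\rangle=\langle\psi,P\psi\rangle+\langle\phi-\psi,P(\phi+\psi)\rangle\le\frac45\|\phi\|_2^2+\frac2N\|\phi\|_1^2.
\]
Since $\|P\phi\|_1=\|\phi\|_1$, iterating this inequality proves the lemma.
\end{proof}

Our last lemma concerns an arbitrary symmetric stochastic matrix $P$ on a finite set $\Omega$. A \emph{marked walk} is a Markov chain $\sigma_0,\sigma_1,\dots$ with transition matrix $P$ and with $\sigma_0$ uniform, together with some extra data. Each step $j\ge1$ either succeeds or fails, and it carries a \emph{mark} $M_j$, a set of at most $\ell$ vertices. Given the chain, the data of different steps are independent, and the data of step $j$ have a distribution determined by the pair $(\sigma_{j-1},\sigma_j)$.

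\begin{lemma}\label{lem:walk}
Let $m,R$ be positive integers and let $\theta\in(0,1)$. For a marked walk, define
\begin{align*}
\beta_0&=\Pr[\text{step $1$ fails}],\\
\beta_i&=\Pr[M_1\cap M_{i+1}\ne\emptyset]\qquad(1\le i\le R),\\
\beta_*&=\E\Big[\max_{|S|\le m\ell}\Pr[M_{R+1}\cap S\ne\emptyset\mid\sigma_0]\Big].
\end{align*}
Suppose that
\begin{equation}\label{eq:GS}
\sum_{i=0}^R\theta^{-i}\beta_i+\theta^{-R}\beta_*\le\frac{1-\theta}2.
\end{equation}
Then, with positive probability, the first $m$ steps succeed and have pairwise disjoint marks.
\end{lemma}

The recursion in the proof is modeled on the Golod--Shafarevich inequality \cite{GS} and on Rosenfeld's counting method \cite{Ro}. Our hypothesis only controls averages over $\sigma_0$, so we first find a weight function that gives a pointwise inequality.

\begin{proof}
Let $B_0,\dots,B_R$ be the events defining $\beta_0,\dots,\beta_R$. For $h\colon\Omega\to[0,\infty)$, put
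\begin{align*}
E_ih(\sigma)&=\E[h(\sigma_{i+1})\one_{B_i}\mid\sigma_0=\sigma]\qquad(0\le i\le R),\\
E_*h(\sigma)&=\max_{|S|\le m\ell}\E[h(\sigma_{R+1})\one_{\{M_{R+1}\cap S\ne\emptyset\}}\mid\sigma_0=\sigma].
\end{align*}
Let $I=\{0,\dots,R,*\}$, with $r_i=i$ for $0\le i\le R$ and $r_*=R$. Define
\[
Qh=\sum_{i\in I}\theta^{-r_i}E_ih\qquad\text{and}\qquad\Phi(h)=\langle h,Ph\rangle-2\langle h,Qh\rangle.
\]
The map $Q$ is continuous, monotone, and positively homogeneous of degree one. By compactness, some nonzero $h\ge0$ maximizes $\Phi(h)/\|h\|_2^2$. Call the maximum $\theta'$. Testing the constant function and using \eqref{eq:GS} shows that $\theta'\ge\theta$.

Suppose $0<\gamma<h(\sigma)$, and let $h'$ be obtained from $h$ by decreasing $h(\sigma)$ by $\gamma$. As $P$ is symmetric and $Qh'\le Qh$,
\[
\Phi(h)-2\gamma(Ph-Qh)(\sigma)\le\Phi(h')\le\theta'\|h'\|_2^2=\Phi(h)-2\gamma\theta'h(\sigma)+\theta'\gamma^2.
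\]
Letting $\gamma\to0$ gives
\begin{equation}\label{eq:point}
Ph(\sigma)\ge\theta h(\sigma)+Qh(\sigma)\qquad\text{whenever }h(\sigma)>0.
\end{equation}

Let $A_j$ be the event that the first $j$ steps succeed, their marks are pairwise disjoint, and $h(\sigma_0),\dots,h(\sigma_j)>0$. Set
\[
x_j=\E[h(\sigma_j)\one_{A_j}]\qquad\text{and}\qquad y_i(j)=\E[E_ih(\sigma_j)\one_{A_j}],
\]
with $y_i(j)=0$ for $j<0$. Fix $j<m$. If $A_j$ holds and $h(\sigma_{j+1})>0$, but $A_{j+1}$ does not hold, then one of the following occurs.
\begin{itemize}
\item Step $j+1$ fails.
\item $M_{j+1}$ meets $M_{j+1-i}$ for some $1\le i\le\min(R,j)$.
\item $j>R$ and $M_{j+1}$ meets $M_1\cup\dots\cup M_{j-R}$. This set has size at most $m\ell$ and is known at time $j-R$.
\end{itemize}
Apply the Markov property at time $j$, $j-i$, or $j-R$ respectively, and note that the events $A_j$ are decreasing. The three cases contribute at most $y_0(j)$, $y_i(j-i)$, and $y_*(j-R)$ to $\E[h(\sigma_{j+1})\one_{A_j}]$. Together with \eqref{eq:point}, this yields
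\begin{align*}
x_{j+1}&\ge\E[Ph(\sigma_j)\one_{A_j}]-\sum_{i\in I}y_i(j-r_i)\\
&\ge\theta x_j+\sum_{i\in I}\big(\theta^{-r_i}y_i(j)-y_i(j-r_i)\big).
\end{align*}
Multiply by $\theta^{-j-1}$ and sum over $0\le j<m$. Each nonzero negative term $-\theta^{-j-1}y_i(j-r_i)$ is cancelled by the positive term from index $j-r_i$. Hence $\theta^{-m}x_m\ge x_0>0$, and so $\Pr[A_m]>0$.
\end{proof}

\section{Proof of Theorem~\ref{genthm}}\label{s:main}

We may assume that $\eps<1$. Set $\theta=e^{-\eps/50}$ and $\eta=10^{-7}\eps$, and take $C_0$ from Lemma~\ref{lem:connectors}. Let $C$ be sufficiently large in terms of $\eps$. The hypothesis of the theorem then forces $n$ to be large and $k\le n$. All $o(1)$ terms below tend to zero as $n\to\infty$, uniformly in $k$.

In the given hypergraph, repeatedly delete all triangles containing a pair of codegree less than $C(\sqrt n+kn^\eps)$. There are fewer than $n^2/2$ pairs, so some triangles remain. Apply Lemma~\ref{lem:expand} to what is left, and from now on let $\HH$ denote the resulting subgraph. Write $d=\delta(\HH)$ and $\Delta=\Delta(\HH)$. Since $C$ is large,
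\[
d\ge C_0\sqrt n\qquad\text{and}\qquad d\ge kn^\eps.
\]

Let $t_0,t_1,\dots$ be the triangle walk on $\HH$, with $t_0$ uniform. We assign light random connectors to some ordered pairs of neighbors. A step of the walk \emph{succeeds} if $(t_{j-1},t_j)$ has been assigned a random connector. In that case we draw an independent sample $W_j$ of it and set $M_j=W_j\cup(t_j\setminus t_{j-1})$. Otherwise the step fails, and we set $W_j=M_j=\emptyset$. Our first claim makes the assignment without overusing any vertex. Put
\[
\Lambda=\frac{\ell\Delta}{\eta|\HH|}.
\]

\begin{claim}\label{claim:load}
There is an assignment of $300\eta$-light random connectors, each always of size less than $\ell$, such that $\beta_0\le200\eta$ and $\Pr[v\in M_1]\le3\Lambda$ for every vertex $v$.
\end{claim}

\begin{proof}
Consider the assignments of such connectors for which $\Pr[v\in W_1]\le2\Lambda$ for all $v$. Choose one that covers as many ordered pairs as possible. Let $S=\{v:\Pr[v\in W_1]>\Lambda\}$. Then $|S|\le\ell/\Lambda$, so $S$ meets at most $\ell\Delta/\Lambda=\eta|\HH|$ triangles. Lemma~\ref{lem:connectors} gives $\JJ\subseteq\HH$ with $|\JJ|\ge(1-92\eta)|\HH|$ in which any two neighbors have a suitable random connector avoiding $S$.

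Assigning this connector to a new ordered pair would leave $\Pr[v\in W_1]$ unchanged for $v\in S$. For other $v$, it would increase this probability by at most $1/|\HH|\le\Lambda$. By maximality, all ordered pairs of neighbors in $\JJ$ are therefore already covered. Both $t_0$ and $t_1$ are uniform, and $\Pr[t_1=t_0]\le1/d$. Thus $\beta_0\le184\eta+1/d\le200\eta$. Finally, $\Pr[v\in t_1]\le\Delta/|\HH|\le\Lambda$, which gives the bound for $M_1$.
\end{proof}

Fix this assignment. We apply Lemma~\ref{lem:walk} with $m=4k+3$ and $R=\lceil10\log n\rceil$.

\begin{claim}\label{claim:conflict}
For $1\le i\le R$, we have $\beta_i\le602\eta(0.9)^{i-1}+2n^{-\eps/3}$. Moreover, $\beta_*\le2\sqrt{7\ell}\,n^{-\eps/3}$.
\end{claim}

\begin{proof}
For a vertex $v$ and a triangle $t$, define
\[
f_v(t)=\Pr[v\in M_1\mid t_0=t]\qquad\text{and}\qquad\bar f_v(t)=\Pr[v\in M_1\mid t_1=t].
\]
Conditioned on either $t_0$ or $t_1$, the set $W_1$ is $300\eta$-light. The set $t_1\setminus t_0$ has at most one element, so it is $1$-light under any conditioning. Given $t_0$, it contains any particular vertex with probability at most $1/d\le\eta^2$, so it is $\eta$-light. Hence, for every $t$,
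\begin{equation}\label{eq:light}
\sum_vf_v(t)^2\le(301\eta)^2\qquad\text{and}\qquad\sum_v\bar f_v(t)^2\le4.
\end{equation}
By Claim~\ref{claim:load}, $\|f_v\|_1\le3\Lambda|\HH|=3\ell\Delta/\eta$. Also $\sum_v\|f_v\|_1\le\ell|\HH|$. Summing the inequality of Lemma~\ref{lem:expand} over $v$ therefore gives
\[
\frac1{|\HH|}\sum_v\|P^if_v\|_2^2\le(301\eta)^2\Big(\frac45\Big)^i+\frac{30\ell^2n^{\eps/4}}{\eta d}\le(301\eta)^2\Big(\frac45\Big)^i+\frac{n^{-2\eps/3}}k.
\]
By concavity of the square root, and since $\sqrt{4/5}<0.9$,
\begin{equation}\label{eq:ai}
a_i:=\frac1{|\HH|}\sum_{t\in\HH}\Big(\sum_v(P^if_v)(t)^2\Big)^{1/2}\le301\eta(0.9)^i+\frac{n^{-\eps/3}}{\sqrt k}.
\end{equation}

Given $t_1=t$, the marks $M_1$ and $M_{i+1}$ are independent, and they contain $v$ with probabilities $\bar f_v(t)$ and $(P^{i-1}f_v)(t)$. By a union bound, Cauchy--Schwarz, and \eqref{eq:light},
\[
\beta_i\le\frac1{|\HH|}\sum_{t}\sum_v\bar f_v(t)\,(P^{i-1}f_v)(t)\le2a_{i-1}.
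\]
This proves the first bound.

Given $t_0=t$, the mark $M_{R+1}$ meets $S$ with probability at most $\sum_{v\in S}(P^Rf_v)(t)$. Another application of Cauchy--Schwarz shows that $\beta_*\le\sqrt{m\ell}\,a_R$. We have $(0.9)^R\le1/n\le n^{-\eps/3}/\sqrt k$, so \eqref{eq:ai} gives $a_R\le2n^{-\eps/3}/\sqrt k$. The second bound follows because $m\le7k$.
\end{proof}

Note that $\theta^{-R}\le2n^{\eps/5}$ and $\sum_{i\ge1}\theta^{-i}(0.9)^{i-1}\le13$. By Claims~\ref{claim:load} and~\ref{claim:conflict}, the left side of \eqref{eq:GS} is at most
\[
200\eta+13\cdot602\eta+2n^{\eps/5}\big(2R+2\sqrt{7\ell}\big)n^{-\eps/3}\le8100\eta+o(1)\le\frac\eps{200}\le\frac{1-\theta}2.
\]
Lemma~\ref{lem:walk} now provides an outcome in which the first $4k+3$ steps succeed and have pairwise disjoint marks. This is the hypothesis of Lemma~\ref{lem:chain}, so the theorem follows. \qed

\section{Lower Bounds}\label{s:lower}

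For $g\le n$ we follow the deletion argument of Linial, as presented in \cite[Section 2]{KPTZ}. To get a uniform constant, we need to count triangulations with an explicit dependence on the genus. We use the convention $0^0=1$.

\begin{lemma}\label{lem:count}
Up to isomorphism, a surface of Euler genus $g$ has at most $128^fg^g$ triangulations with $f$ faces.
\end{lemma}

\begin{proof}
If such a triangulation has $v$ vertices, then $f=2v-4+2g\ge v+2g$. Choose a spanning tree of the dual graph, and let $G$ consist of the edges that it does not cross. Cutting along $G$ leaves a triangulated $(f+2)$-gon with no interior vertices. Thus $G$ is connected, contains every vertex, and has $f/2+1=v-1+g$ edges.

A spanning tree of $G$ has a disk neighborhood, and it omits $g$ edges of $G$. Hence the embedding of $G$ is determined by three pieces of data: a plane tree with $v-1+2g$ edges in which $2g$ leaves are marked as half-edges, a pairing of these half-edges, and a twist or no twist for each pair. There are at most $4^f\cdot2^f\cdot(2g)^g\cdot2^g\le16^fg^g$ choices. There are at most $2(f+2)\le2^f$ ways to select a directed side of the polygon, and then at most $4^f$ ways to triangulate it.
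\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
First suppose that $g\le n$. Include each triple of an $n$-set independently with probability $p=n^{-1/2}/256$. A triangulation of $X$ with $f$ faces has $f/2+2-g$ vertices. By Lemma~\ref{lem:count}, the expected number of triangulations of $X$ in the random hypergraph is at most
\[
\sum_{f\ge4}128^fg^gn^{f/2+2-g}p^f=n^2\Big(\frac gn\Big)^g\sum_{f\ge4}2^{-f}\le n^2.
\]
Deleting one triangle from each shows that $\exh(n,X)\ge p\binom n3-n^2$. This proves (i) for $g\le n$.

Next, let $1\le s\le n/3$ and $r=\lfloor n/(3s)\rfloor$. Take disjoint $s$-sets $A_i,B_i,C_i$ for $i\in\mathbb Z_r$, and take all triangles in the blocks $A_i\times B_j\times C_{i+j}$. There are $r^2s^3\ge sn^2/36$ of them. Neighboring triangles lie in the same block, so every triangulated surface lies in a single block. Such a surface has $v\le3s$ vertices and $e\le3s^2$ pairs, and its Euler genus is $2-v+e/3<s^2$. Taking $s=\lfloor\sqrt g\rfloor$ proves (i) for $n<g\le n^2/9$. Taking $s=\lfloor(k-1)/3\rfloor$ proves (ii).
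\end{proof}

\section{Concluding Remarks}\label{s:end}

Theorem~\ref{mainthm} determines $\exh(n,X)$ up to an absolute constant factor for Euler genus $g\le n^{0.49}$. For larger $g$, our bounds are
\[
cn^2\sqrt{n+g}\le\exh(n,X)\le C(\eps)\big(n^{5/2}+gn^{2+\eps}\big),
\]
where the lower bound requires $g\le n^2/9$. We believe that the lower bound is correct.

\begin{conjecture}\label{conj}
There is an absolute constant $C$ such that $\exh(n,X)\le Cn^2\sqrt{n+g}$ for every surface $X$ of Euler genus $g$.
\end{conjecture}

\noindent
Our construction uses a new vertex for every handle or crosscap. By Proposition~\ref{lower}(ii), no construction of this kind can go beyond genus $O(\sqrt n)$ in all hypergraphs with $O(n^{5/2})$ edges. A proof of Conjecture~\ref{conj} must therefore find triangulations whose genus is much larger than their number of vertices.

It would also be interesting to remove the factor $n^\eps$ from Theorem~\ref{genthm}, which would make that theorem tight up to a constant factor for every $k$. Lastly, now that the Tur\'an numbers of all fixed surfaces are known to agree up to an absolute constant, one can ask whether they agree asymptotically.

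\begin{question}
Is $\exh(n,X)=(1+o(1))\exh(n,\sph)$ for every fixed surface $X$?
\end{question}

\end{document}
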